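\documentclass[12pt]{amsart}
\usepackage[top=30mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Shadowing, regular recurrence and a minimum principle]
{Shadowing property, regular recurrence and a minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Oprocha that a weakly mixing system
with the shadowing property has the specification property with regularly recurrent tracing points.
Earlier proofs obtain such a point as the limit of an infinite inductive construction.
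We show that it suffices to take a point where an explicit lower semicontinuous function attains its minimum.
The orbit closure of this point is an odometer, so we also recover the density
of ergodic measures supported on odometers among all invariant measures.
\end{abstract}
\maketitle

\section{Introduction}
In a positively expansive system with the shadowing property,
a sufficiently fine periodic pseudo-orbit has only one tracing point, and this point is therefore periodic.
This observation lies behind Bowen's theorem that such a system, when mixing,
has the periodic specification property (see~\cite{DGS}).
Without expansiveness there may be no periodic points at all \cite[Example~5.6]{LO13},
and one has to look for a substitute.

Moothathu proved in~\cite{M11} that under the shadowing property minimal points are dense in the non-wandering set,
and Moothathu and Oprocha proved the same for regularly recurrent points in~\cite{MO}.
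Building on their method, Li and Oprocha \cite[Theorem~5.1]{LO13} showed that in a weakly mixing system
with the shadowing property every specification is traced, periodically and with a prescribed period,
by a regularly recurrent point.
They deduced a version of Sigmund's theorem~\cite{S70} on the approximation of invariant measures.
Later they showed in~\cite{LO18} that the orbit closure of the tracing point can be made an odometer.
The most economical construction of this kind known to us is that of Kawaguchi \cite[Lemmas~3.2 and~3.3]{K25}.
It is written for eventually periodic pseudo-orbits, but adapts to periodic ones.

All these constructions follow one scheme.
A pseudo-orbit is traced, the tracing orbit is closed up into a finer pseudo-orbit, this one is traced again, and so on.
The errors are kept summable, a limit is taken, and the properties of the approximations are transferred to the limit.
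The purpose of this paper is to prove the theorem of Li and Oprocha without any such construction.
We add to the tracing error a penalty for the lack of periodicity, and take a point $z$ at which the sum is smallest.
Closing the orbit of $z$ into a loop deletes the tail of the penalty and increases none of the other terms.
Since the loop can be traced and $z$ is a minimizer, the deleted tail must have been very small.
This one comparison gives regular recurrence.
There is no sequence of approximate solutions, no accumulation of errors and no passage from approximations to a limit point.
Minimal subsystems and the chain mixing theorem of~\cite{RW}, both used in~\cite{LO13}, are not needed either.

The operation of closing an orbit between two multiples of a given period is taken from the works above,
and we use it in nearly the same form as~\cite{K25}.
Trading an iteration for a penalized minimization is a familiar idea in nonlinear analysis,
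associated with Ekeland's principle~\cite{E74}, although we need only the fact
that a lower semicontinuous function on a compact space has a minimum.
What appears to be new is the function~\eqref{eq:Phi} and the resulting proof of Proposition~\ref{prop:min}.
The theorem itself (Theorem~\ref{thm:spec} below) and its two corollaries are due to the authors just cited.
The results of~\cite{LO13} on entropy are independent of this theorem and are not discussed here.

\section{Preliminaries}
We write $\mathbb{N}=\{1,2,\dotsc\}$ and $\N=\mathbb{N}\cup\{0\}$.

\subsection{Topological dynamics}
Throughout, $(X,d)$ is a non-empty compact metric space and $f\colon X\to X$ is continuous.
For $U,V\subset X$ put $N(U,V)=\{n\in\mathbb{N}: U\cap f^{-n}(V)\neq\emptyset\}$.
The system $(X,f)$ is \emph{weakly mixing} if $N(U_1,V_1)\cap N(U_2,V_2)\neq\emptyset$
for all non-empty open sets $U_1,V_1,U_2,V_2$.
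In this case $f(X)$ is dense and closed, so $f$ is onto.

A point $z$ is \emph{regularly recurrent} if each of its neighborhoods contains the set
$\{f^{nq}(z):n\in\N\}$ for some $q\in\mathbb{N}$.
The set of such points is denoted by $RR(f)$.

\subsection{Sequences and the shadowing property}
For $x\in X$ let $\hat x=(f^j(x))_{j\in\N}$.
For sequences $\alpha,\beta\in X^{\N}$ and $q\in\mathbb{N}$ put
\[
D(\alpha,\beta)=\sup_{j\geq 0} d(\alpha_j,\beta_j),\qquad
\rho_q(\alpha)=\sup\{d(\alpha_i,\alpha_j): i\equiv j \pmod q\}.
\]
We call $\alpha$ \emph{$q$-periodic} if $\alpha_{j+q}=\alpha_j$ for all $j$, that is, if $\rho_q(\alpha)=0$.
The triangle inequality gives
\begin{equation}\label{eq:lip}
|\rho_q(\alpha)-\rho_q(\beta)|\leq 2D(\alpha,\beta).
\end{equation}
Since $d(z,f^{nq}(z))\leq\rho_q(\hat z)$ for all $n$,
every point $z$ with $\inf_q\rho_q(\hat z)=0$ is regularly recurrent.

A sequence $\alpha$ is a \emph{$\delta$-pseudo-orbit} if $d(f(\alpha_j),\alpha_{j+1})<\delta$ for all $j$.
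The system has the \emph{shadowing property} if to each $\eps>0$ there corresponds $\delta>0$
such that for every $\delta$-pseudo-orbit $\alpha$ some $x\in X$ satisfies $D(\hat x,\alpha)\leq\eps$.

\subsection{Odometers}
An \emph{odometer} is a system conjugate to the addition of $1$ on an inverse limit
$\varprojlim\mathbb{Z}/s_n\mathbb{Z}$, where $s_n$ divides $s_{n+1}$. Periodic orbits are included.
The following known facts are not needed for \cite[Theorem~5.1]{LO13};
they serve only for the additional statements about odometers and measures.
The orbit closure of a regularly recurrent point is minimal (see~\cite{D05}).
A minimal system all of whose points are regularly recurrent is an odometer
(\cite[Corollary~2.5]{BK}, see also \cite[Lemma~2.2]{K25}).
An odometer has exactly one invariant Borel probability measure.
This measure is ergodic and fully supported, and the Birkhoff averages of a continuous function
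converge to its integral at every point (see \cite[Theorems~6.19 and~6.20]{W82}).

\section{A minimum principle for systems with the shadowing property}

The next result says that a periodic sequence which is followed by some orbit
is followed almost as well by a regularly recurrent one.

\begin{prop}\label{prop:min}
Suppose that $(X,f)$ has the shadowing property.
For every $p$-periodic sequence $\xi\in X^{\N}$ and every $x\in X$ there is $z\in X$ such that
\[
D(\hat z,\xi)\leq 3D(\hat x,\xi)\qquad\text{and}\qquad \inf_q\rho_q(\hat z)=0.
\]
\end{prop}

\begin{proof}
For $n\in\mathbb{N}$ let $\delta_n$ correspond to $4^{-n}$ in the shadowing property,
and cover $X$ by $K_n$ sets of diameter less than $\delta_n$.
Put $q_0=p$ and $q_n=p\,K_1!\dotsm K_n!$, and for $\alpha\in X^{\N}$ define
\begin{equation}\label{eq:Phi}
\Phi(\alpha)=D(\alpha,\xi)+\sum_{m=1}^\infty 2^{-m}\rho_{q_m}(\alpha).
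\end{equation}
Then $0\leq\Phi\leq 2\diam X$ and $\Phi(\xi)=0$, and by~\eqref{eq:lip} the function $\Phi$ is $3$-Lipschitz with respect to $D$.
Each term of $\Phi(\hat y)$ is a supremum of non-negative continuous functions of $y\in X$.
Hence $y\mapsto\Phi(\hat y)$ is lower semicontinuous and attains its minimum at some $z\in X$.
In particular,
\[
D(\hat z,\xi)\leq\Phi(\hat z)\leq\Phi(\hat x)\leq 3D(\hat x,\xi).
\]

Fix $n\in\mathbb{N}$.
Two of the points $f^{sq_{n-1}}(z)$, $0\leq s\leq K_n$, lie in the same member of the $n$-th cover.
So there are multiples $a<b$ of $q_{n-1}$ such that $d(f^a(z),f^b(z))<\delta_n$ and $b-a$ divides $q_n$.
Let $\gamma$ be the $\delta_n$-pseudo-orbit which repeats the block $f^a(z),\dotsc,f^{b-1}(z)$, that is,
\[
\gamma_j=f^{\tau(j)}(z),\qquad\text{where }\tau(j)=a+\bigl(j \bmod (b-a)\bigr).
\]
We have $\tau(j)\equiv j\pmod{q_{n-1}}$.
Therefore $\xi_{\tau(j)}=\xi_j$, which gives $D(\gamma,\xi)\leq D(\hat z,\xi)$.
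For $m<n$ the same congruence shows that $i\equiv j$ implies $\tau(i)\equiv\tau(j)$ modulo $q_m$,
which gives $\rho_{q_m}(\gamma)\leq\rho_{q_m}(\hat z)$.
For $m\geq n$ we have $\rho_{q_m}(\gamma)=0$, because $\gamma$ is $q_n$-periodic.
Thus $\Phi(\gamma)\leq\Phi(\hat z)-2^{-n}\rho_{q_n}(\hat z)$.

By shadowing there is $y\in X$ with $D(\hat y,\gamma)\leq 4^{-n}$, and so
\[
\Phi(\hat z)\leq\Phi(\hat y)\leq\Phi(\gamma)+3\cdot4^{-n}
\leq\Phi(\hat z)-2^{-n}\rho_{q_n}(\hat z)+3\cdot 4^{-n}.
\]
Hence $\rho_{q_n}(\hat z)\leq 3\cdot 2^{-n}$ for every $n\in\mathbb{N}$.
\end{proof}

\begin{rem}\label{rem:odometer}
The orbit closure $Y$ of the point $z$ above is an odometer.
Indeed, $Y$ is minimal because $z\in RR(f)$.
The inequality $d(y,f^{nq}(y))\leq\rho_q(\hat z)$ holds for all $y$ in the orbit of $z$,
hence by continuity for all $y\in Y$. So $Y\subset RR(f)$.
\end{rem}

\section{Specification property}

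It remains to turn a specification into a periodic pseudo-orbit.
For this we need connecting orbit segments of just one length.
They are supplied by Furstenberg's intersection argument~\cite{F67}, which we include.

\begin{lem}\label{lem:bridge}
If $(X,f)$ is weakly mixing and $\delta>0$, then there is $m\in\mathbb{N}$ such that for all $u,v\in X$
some $w\in X$ satisfies $d(w,u)<\delta$ and $d(f^m(w),v)<\delta$.
\end{lem}
\begin{proof}
Given non-empty open sets $U_1,V_1,U_2,V_2$, pick $r\in N(U_1,U_2)\cap N(V_1,V_2)$.
The open sets $U=U_1\cap f^{-r}(U_2)$ and $V=V_1\cap f^{-r}(V_2)$ are non-empty, and
$\emptyset\neq N(U,V)\subset N(U_1,V_1)\cap N(U_2,V_2)$.
It follows that any finitely many sets $N(U,V)$, with $U,V$ non-empty and open, have a common element.
Take $m$ common to all $N(U,V)$ with $U,V$ in a finite cover of $X$ by non-empty open sets of diameter less than $\delta$.
\end{proof}

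We can now prove \cite[Theorem~5.1]{LO13}, together with its refinement from~\cite{LO18}.

\begin{thm}\label{thm:spec}
Suppose that $(X,f)$ is weakly mixing and has the shadowing property, and let $\eps>0$.
Then there is $M\in\mathbb{N}$ with the following property.
Let $k\geq 2$, let $x_1,\dotsc,x_k\in X$, and let $p$ and $0\leq a_1\leq b_1<\dotsb<a_k\leq b_k$ be integers such that
\[
a_{i+1}-b_i\geq M\quad(1\leq i<k)\qquad\text{and}\qquad p\geq M+b_k-a_1.
\]
Then some $z\in RR(f)$ satisfies
\begin{enumerate}
\item\label{spec:1} $d(f^j(z),f^{np+j}(z))<\eps$ for all $n,j\geq 0$;
\item\label{spec:2} $d(f^{np+j}(z),f^j(x_i))<\eps$ whenever $n\geq 0$, $1\leq i\leq k$ and $a_i\leq j\leq b_i$.
\end{enumerate}
Moreover, $z$ can be chosen so that its orbit closure is an odometer.
\end{thm}

\begin{proof}
Let $\delta$ correspond to $\eps/8$ in the shadowing property,
take $m$ for this $\delta$ from Lemma~\ref{lem:bridge}, and put $M=m+1$.

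Given the data of the theorem, put $a_{k+1}=a_1+p$ and $c_i=a_{i+1}-m$, so that $b_i<c_i<a_{i+1}$ for $1\leq i\leq k$.
Write $v_i=f^{a_i}(x_i)$ for $i\leq k$, and $v_{k+1}=v_1$.
Choose $w_i$ with $d(w_i,f^{c_i}(x_i))<\delta$ and $d(f^m(w_i),v_{i+1})<\delta$.
The formula
\[
\xi_j=\begin{cases}
f^j(x_i),& a_i\leq j<c_i,\\
f^{j-c_i}(w_i),& c_i\leq j<a_{i+1},
\end{cases}
\qquad(1\leq i\leq k)
\]
defines $\xi_j$ for $a_1\leq j<a_1+p$. Extend it to a $p$-periodic sequence $\xi\in X^{\N}$.
By the choice of the points $w_i$ this is a $\delta$-pseudo-orbit, so $D(\hat x,\xi)\leq\eps/8$ for some $x\in X$.

Proposition~\ref{prop:min} gives $z\in RR(f)$ with $D(\hat z,\xi)\leq 3\eps/8$.
By~\eqref{eq:lip} we have $\rho_p(\hat z)\leq 3\eps/4$, which proves~(\ref{spec:1}).
Since $\xi_{np+j}=f^j(x_i)$ for $a_i\leq j\leq b_i$, we also get~(\ref{spec:2}).
The last assertion is Remark~\ref{rem:odometer}.
\end{proof}

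\begin{rem}
The proof gives more than regular recurrence, namely $\rho_{pQ_n}(\hat z)\leq 3\cdot2^{-n}$ for all $n$,
where $Q_n=K_1!\dotsm K_n!$.
The numbers $Q_n$ depend only on $(X,d,f)$, and not on $\eps$ or on the specification.
\end{rem}

We close with the two consequences drawn in~\cite{LO13}. The first is Bowen's theorem.
Recall that $f$ is \emph{positively expansive} if there is $\beta>0$ such that $D(\hat x,\hat y)\leq\beta$ only for $x=y$.

\begin{cor}
A weakly mixing, positively expansive system with the shadowing property has the periodic specification property,
that is, Theorem~\ref{thm:spec} holds with $f^p(z)=z$.
\end{cor}
\begin{proof}
We may assume that $\eps\leq\beta$.
By~(\ref{spec:1}) the orbits of $z$ and $f^p(z)$ stay within $\beta$ of each other, so these points coincide.
\end{proof}

The second is \cite[Corollary~5.5]{LO13}, stated here with odometers as in~\cite{LO18}.
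The argument follows Sigmund~\cite{S70}, except that invariance of the given measure is used in place of the ergodic theorem.

\begin{cor}
If $(X,f)$ is weakly mixing and has the shadowing property, then ergodic measures supported on odometers
are weak$^*$ dense in the set of invariant Borel probability measures.
\end{cor}
\begin{proof}
Fix an invariant measure $\mu$, a number $\eta>0$ and a finite set $F$ of continuous functions $X\to[-1,1]$.
Below $\varphi$ is any element of $F$, and $A_n\varphi=\frac1n\sum_{j=0}^{n-1}\varphi\circ f^j$.
Choose $\eps>0$ such that $d(x,y)<\eps$ implies $|\varphi(x)-\varphi(y)|<\eta$ for all $\varphi\in F$.
Take $M$ from Theorem~\ref{thm:spec} and an integer $L>M/\eta$.

By invariance, $\int A_L\varphi\,d\mu=\int\varphi\,d\mu$.
Averages of finitely many point masses (repetitions allowed) are dense among all Borel probability measures on $X$.
So there are $k\geq2$ and $y_1,\dotsc,y_k\in X$ with
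\[
\Bigl|\frac1k\sum_{i=1}^k A_L\varphi(y_i)-\int\varphi\,d\mu\Bigr|<\eta\qquad(\varphi\in F).
\]
Apply Theorem~\ref{thm:spec} with $a_i=(i-1)(L+M)$, $b_i=a_i+L-1$, $p=k(L+M)$
and points $x_i\in f^{-a_i}(y_i)$, which exist because $f$ is onto.
Let $z$ be the resulting point and $\nu$ the invariant measure on its orbit closure.

Fix $n\geq 0$. By~(\ref{spec:2}), the average of $\varphi(f^{np+j}(z))$ over $j\in\bigcup_i[a_i,b_i]$
is within $2\eta$ of $\int\varphi\,d\mu$.
The remaining $j\in[0,p)$ make up a proportion $M/(L+M)<\eta$, so including them changes the average by less than $2\eta$.
Hence $|A_p\varphi(f^{np}(z))-\int\varphi\,d\mu|<4\eta$.
Averaging over $n$ and using $A_{np}\varphi(z)\to\int\varphi\,d\nu$, we obtain
$|\int\varphi\,d\nu-\int\varphi\,d\mu|\leq4\eta$ for all $\varphi\in F$.
\end{proof}

\end{document}
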